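\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{exmp}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathbf f}
\newcommand{\FF}{\mathbf F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dv}{div}

\title{$C^0$-rigidity characterizes the Poisson bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which multilinear differential operators of the first order share the $C^0$-rigidity of the Poisson bracket. The uniform norm of such an operator is lower semi-continuous if and only if the operator is a Poisson or a Nambu--Poisson bracket. For non-degenerate bilinear operators we prove more. Unless the operator is a nowhere vanishing multiple of the Poisson bracket of a symplectic form, some pair of non-commuting functions is a uniform limit of asymptotically commuting pairs. We also prove Buhovsky's conjecture that the $2/3$-convergence rate holds for every strongly rigid operator of the first order.
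\end{abstract}

\section{Introduction and Main Results}

\subsection{Lower semi-continuity and the Jacobi identity.}

Cardin and Viterbo \cite{CV} discovered that two non-commuting functions on a symplectic manifold cannot be uniformly approximated by asymptotically commuting ones. In fact the uniform norm $\|\{f,g\}\|$ is lower semi-continuous with respect to the uniform norms of $f$ and $g$. This was proved by Zapolsky \cite{Z} on surfaces, and by Entov--Polterovich \cite{EP1} and Buhovsky \cite{B} in general. The phenomenon has since been studied for double brackets \cite{EP2} and for $L^p$ norms \cite{SZ}, and it is a source of symplectic invariants \cite{BEP}.

The proofs in \cite{EP1,B} use Hofer's geometry, but the statement makes sense for any differential operator. Buhovsky \cite[\S1.3]{B} asked which operators satisfy it. We answer this question for operators of the first order.

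Let $M$ be a connected manifold of dimension $d$ without boundary. By a \emph{bracket} with $m\ge2$ arguments we mean an operator
$$B(f_1,\dots,f_m)=\Lambda(df_1,\dots,df_m),$$
where $\Lambda$ is an arbitrary smooth section of $TM^{\otimes m}$. As in \cite{B}, terms of order zero are excluded.

\begin{defn}
For $\ff=(f_1,\dots,f_m)\in C_c^\infty(M)^m$, put
$$\Upsilon_{\ff}(\eps)=\|B(\ff)\|-\inf\big\{\|B(\FF)\|:\ \FF\in C_c^\infty(M)^m,\ \max_i\|F_i-f_i\|\le\eps\big\}.$$
The bracket is \emph{strongly rigid} if $\lim_{\eps\to0}\Upsilon_\ff(\eps)=0$ for every $\ff$. It is \emph{weakly rigid} if $\lim_{\eps\to0}\Upsilon_\ff(\eps)<\|B(\ff)\|$ whenever $B(\ff)\not\equiv0$.
\end{defn}

A bracket is \emph{Nambu--Poisson} if it is skew-symmetric and each operator $B(f_1,\dots,f_{m-1},\cdot)$ is a derivation of $B$. For $m=2$ this is the Jacobi identity, so that $B$ is a Poisson bracket. For $m\ge3$ the local model is the Jacobian determinant with respect to $m$ of the coordinates.

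\begin{theorem}\label{T:strong}
A bracket is strongly rigid if and only if it is Nambu--Poisson. In particular, a bilinear bracket is strongly rigid if and only if it is skew-symmetric and satisfies the Jacobi identity.
\end{theorem}

The new part is the necessity. Rigidity of Poisson brackets and of the Jacobian was observed in \cite{B}. To our knowledge, the only necessary condition known before was skew-symmetry \cite[Theorem 1.3.3(b)]{B}. Question 1.3.5(b) of \cite{B} asks for the case of non-degenerate bilinear brackets on closed manifolds, and Theorem \ref{T:strong} answers it affirmatively.

\subsection{Weak rigidity and symplectic forms.}

Weak rigidity is the property found by Cardin and Viterbo. It survives multiplication of the bracket by a nowhere vanishing function. Our second result says that there are no other non-degenerate examples.

\begin{theorem}\label{T:weak}
A non-degenerate bilinear bracket $B$ is weakly rigid if and only if $B=H\cdot\{\,\cdot\,,\cdot\,\}_{\omega_0}$, where $\omega_0$ is a symplectic form and $H$ is a nowhere vanishing function.
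\end{theorem}

Thus a manifold is symplectic exactly when it carries a non-degenerate bracket for which the Cardin--Viterbo theorem holds. There is no such bracket on $S^6$. There is none on $S^1\times S^3$ either, although this manifold has brackets which are locally of the above form.

Theorem \ref{T:weak} answers Question 1.3.5(a) of \cite{B} affirmatively for non-degenerate brackets. Without non-degeneracy the answer to that question is negative, as we show in Section \ref{S:deg}.

\subsection{The rate of convergence.}

For the symplectic Poisson bracket, $\Upsilon_\ff(\eps)$ is of the order $\eps^{2/3}$ \cite{B}. It was conjectured in \cite[\S1.3]{B} that the same order is correct for all strongly rigid brackets. It was also asked there whether the worst error can be produced by perturbing a single function. The classification proves the conjecture, and gives a positive answer as far as the order of the error is concerned.

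\begin{theorem}\label{T:rate}
Let $B$ be strongly rigid and let $B(\ff)\not\equiv0$. Then $\Upsilon_\ff(\eps)\le C\eps^{2/3}$ for some $C=C(B,\ff)$ and all small $\eps$. If all the points where $|B(\ff)|$ attains its maximum are non-degenerate critical points, then also $\Upsilon_\ff(\eps)\ge c\eps^{2/3}$ for some $c>0$. This lower bound is achieved by perturbing $f_1$ alone.
\end{theorem}

\subsection{The method.}

The Jacobi identity says that the bracket of two first integrals of a Hamiltonian field is again a first integral. When it fails, an oscillating perturbation can move the bracket along the trajectories and lower its maximum. This is the main step for Theorem \ref{T:strong}.

For Theorem \ref{T:weak} the whole bracket has to be removed. We perturb $g$ so that $f$ changes slowly along all its Hamiltonian trajectories. The main construction obstructs these trajectories on a hierarchy of scales.

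Several ingredients are borrowed. The oscillation (\ref{e:osc}) is Polterovich's example, which was used in \cite[\S3]{B} to show non-locality. Step functions and grids of cells appear in \cite{B,EP1}. The relation between brackets and trajectories is in the spirit of \cite{B,BEP}. Blocking a characteristic flow by $C^0$-small plugs is familiar from contact topology \cite{HH}. In the locally conformally symplectic case we use the $h$-principles of \cite{BEM,CPP}.

\section{Proofs of Theorems}

\subsection{Preliminaries.}

Both kinds of rigidity pass to the brackets obtained by fixing some of the arguments. A weakly rigid bracket is skew-symmetric; we recall the argument from \cite{B}. Otherwise, after fixing all arguments but two, we have $B(u,u)\not\equiv0$ for some $u\in C_c^\infty(M)$. Choose smooth functions $\varphi,\psi:\R\to\R$, uniformly close to the identity, with $\varphi(0)=\psi(0)=0$ and $\varphi'\psi'=0$. Then $B(\varphi(u),\psi(u))=0$.

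We therefore consider a bivector field $\pi$ and write $\{f,g\}=\pi(df,dg)$. For a covector $\zeta$ put $X_\zeta=\pi(\cdot,\zeta)$, and let $X_u=X_{du}$, so that $X_uf=\{f,u\}$. The Jacobiator is the trivector field $J$ defined by
\begin{equation}\label{e:J}
X_u\{f,g\}=\{X_uf,g\}+\{f,X_ug\}+J(df,dg,du).
\end{equation}
For a pair $f,g$ we always write $p=(f,g)$ and $h=\{f,g\}$. On $\R^l$ we use the maximum norm. For a segment of a trajectory, $\tau$ denotes its duration and $\Delta\varphi$ denotes the increment of $\varphi$ along it.

\begin{lemma}\label{L:jet}
Let $f,g$ vanish on a submanifold $S$, and let $X_f,X_g$ be linearly independent modulo $TS$. Let $u_0$ be a real or circle valued function with $X_{u_0}$ tangent to $S$. Suppose that on $S$
$$X_{u_0}h=J(df,dg,du_0)+2\kappa h$$
for a smooth function $\kappa$. Then there is a function $u$, with the same $1$-jet as $u_0$ along $S$, such that $X_uf-\kappa f$ and $X_ug-\kappa g$ vanish to second order on $S$.
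\end{lemma}

\begin{proof}
The covectors $\ell_f=d(X_{u_0}f)-\kappa\,df$ and $\ell_g=d(X_{u_0}g)-\kappa\,dg$ are conormal to $S$. By (\ref{e:J}), the assumption says that $\ell_f(X_g)=\ell_g(X_f)$. Hence there is a smooth field of symmetric bilinear forms $\mathcal Q$ on the normal bundle with $\mathcal Q(X_f,\cdot)=\ell_f$ and $\mathcal Q(X_g,\cdot)=\ell_g$. Let $u_1$ vanish to second order on $S$ and have Hessian $\mathcal Q$. Since $X_{u_1}f=-X_fu_1$, we have $d(X_{u_1}f)=-\ell_f$ along $S$, and similarly for $g$. Take $u=u_0+u_1$.
\end{proof}

If $S$ has codimension two, $\mathcal Q$ is unique, so $u$ can be chosen to depend smoothly on parameters.

For functions $A,u$, a sign $\sigma=\pm1$ and a large $k$, put
$$\Phi=k^{-1/2}A\cdot(\cos ku,\ \sigma\sin ku).$$
A direct computation gives
\begin{equation}\label{e:osc}
\{f+\Phi_1,g+\Phi_2\}=h+\sigma AX_uA+\sqrt k\,A\big(\sigma\cos(ku)X_uf+\sin(ku)X_ug\big)+O(k^{-1/2}).
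\end{equation}
The remainder is at most $k^{-1/2}(|\{f,A\}|+|\{g,A\}|)$.

In particular, let $h\neq0$ on $S=p^{-1}(w)$, and let $u$ be given by Lemma \ref{L:jet} for $S$ and the pair $p-w$. At the points where $|p-w-\Phi|\le sk^{-1/2}$, with $0\le s\le1$, we get
\begin{equation}\label{e:spiral}
\{f-\Phi_1,g-\Phi_2\}=h+\sigma(AX_uA-\kappa A^2)+O(s+k^{-1/2}).
\end{equation}

\begin{defn}
Let $U\subset M$ and $D\subset\R^2$ be open, and let $p:U\to D$ be proper with $h\not\equiv0$. We call $p$ \emph{flexible} if for every compact $D_0\subset D$ and all $\delta,\eps>0$ there is $G\in C^\infty(U)$ with $|G-g|\le\eps$, such that $|\Delta f|\le\delta\tau+\eps$ for every segment of a trajectory of $X_G$ contained in $p^{-1}(D_0)$.
\end{defn}

\begin{lemma}\label{L:aver}
If a flexible map exists, then $\pi$ is not weakly rigid. The functions showing this are supported in a fixed compact subset of $U$.
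\end{lemma}

\begin{proof}
Choose $\Psi\in C_c^\infty(D,\R^2)$ with $(\Jac\Psi\circ p)h\not\equiv0$. Then $\Psi\circ p$, extended by zero, is a non-commuting pair. Take compact sets with $\supp\Psi\subset\Int D_1$ and $D_1\subset\Int D_0$, and let $G$ be as in the definition.

The flow $\phi^t$ of $X_G$ preserves $G$. Hence, for small $\eps$, it keeps $p^{-1}(D_1)$ inside $p^{-1}(D_0)$ during the time $T=\eps/\delta$. On $p^{-1}(D_1)$ put $F=\frac1T\int_0^Tf\circ\phi^t\,dt$. Then
$$|F-f|\le2\eps,\qquad |\{F,G\}|=|f\circ\phi^T-f|/T\le2\delta.$$
The pair $\Psi(F,G)$ extends smoothly by zero. It is $O(\eps)$-close to $\Psi\circ p$, and its bracket is at most $2\delta\|\Jac\Psi\|$.
\end{proof}

\begin{lemma}\label{L:wall}
Let $r>2s>0$. Suppose that on a set $Y$ a pair $f',g'$ satisfies, for every $w\in r\Z^2$,
$$\{f',g'\}<0\ \text{ where }f'=w_1,\ |g'-w_2|\le s,$$
$$\{f',g'\}>0\ \text{ where }f'=w_1+r/2,\ |g'-w_2|\le s.$$
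Choose a smooth $S:\R\to\R$ with $|S(x)-x|\le r$ and $0\le S'\le r/s$, whose derivative is supported within distance $s$ of $r\Z$. Then $|\Delta f'|\le r$ for every segment of a trajectory of $X_{S(g')}$ in $Y$.
\end{lemma}

\begin{proof}
On a non-constant trajectory, $g'$ is constant and $S'(g')>0$. So $f'$ cannot cross the levels $w_1$ upwards, nor the levels $w_1+r/2$ downwards.
\end{proof}

\subsection{Patching.}

Fix $f,g$, a compact set $Q\subset M$, and a smooth map $z=(f,v)$ defined near $Q$, where $v$ takes values in $\R^l$. For $b\in C_c^\infty(\Int Q)$, a \emph{$b$-orbit} is a segment of a trajectory of $X_{g+b}$ contained in $Q$.

\begin{defn}\label{D:slow}
Let $O\subset\R^{1+l}$ be open, $K>0$, and $Q_0\subset\Int Q$ compact. The map $z$ is \emph{$\delta$-slow over $O$, with data $(K,Q_0)$}, if the following holds. For every compact $Z\subset O$, every neighborhood $O'$ of $Z$ and every $\eps>0$, there is $b$ with $|b|\le\eps$ and $\supp b\subset Q_0\cap z^{-1}(O')$, such that
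$$|\Delta v|\le K\tau+\eps\ \text{ for all $b$-orbits},$$
$$|\Delta f|\le\delta\tau+\eps\ \text{ for $b$-orbits in }z^{-1}(Z).$$
\end{defn}

Multiplying the components of $v$ by positive constants only changes $K$ and rescales $O$. We may thus assume that $|X_gv|\le1$ and $|h|\le K_0$ on $Q$, where $K_0\ge1$.

Given $0<\delta\le1$ and $T>0$, put $\rho=\delta T$ and $\tau_0=\rho/(3K_0)$. To each center $q=(q_1,q')\in\rho\Z\times8T\Z^l$ associate the \emph{cell} and the \emph{enlarged cell} in $Q$:
$$C=\{|f-q_1|\le\tfrac\rho4,\ |v-q'|\le7T\},\qquad C^+=\{|f-q_1|<\tfrac\rho3,\ |v-q'|<\tfrac{15}2T\}.$$
Fix a bijection $\Z/2^l\to(\Z/2)^l$. Call a cell \emph{active} if $q_1/\rho \bmod 2^l$ corresponds to $q'/(8T)\bmod2$. A \emph{plug} for a cell is a function $b$ supported in $C^+$ such that
\begin{itemize}
\item[(P1)] $|\Delta v|\le\tau+\tau_0$ for every $b$-orbit with both ends in $C^+$;
\item[(P2)] no $b$-orbit in $C$ of duration at most $T$ joins the two faces $f=q_1\pm\rho/4$.
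\end{itemize}

\begin{lemma}\label{L:patch}
Let $Y\subset Q$. Suppose that a plug is given for every active cell meeting $Y$, and let $b$ be the sum of these plugs. Then $|\Delta v|\le2\tau+\tau_0$ for all $b$-orbits, and $|\Delta f|\le2^{l+1}\delta(\tau+T)$ for $b$-orbits in $Y$.
\end{lemma}

\begin{proof}
Distinct active enlarged cells are separated either by $\rho/3$ in $f$ or by $T$ in $v$. A trajectory of $X_g$ therefore needs time at least $\tau_0$ to pass from one to another. Cut a $b$-orbit into segments of trajectories of $X_g$, and maximal pieces which begin and end in the support of one plug and meet no other support. There are at most $1+\tau/\tau_0$ such pieces, so (P1) gives the first estimate.

Now let the orbit lie in $Y$, with $\tau\le T$. It starts within $4T$ of some $q'$ in the $v$-coordinates, and $v$ changes by less than $3T$. Hence $|v-q'|\le7T$ along the whole orbit. If $|\Delta f|>2^{l+1}\rho$, then $f$ runs through an interval $[q_1-\rho/4,q_1+\rho/4]$ for which $(q_1,q')$ is active. This contradicts (P2). Longer orbits are divided into at most $1+\tau/T$ short ones.
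\end{proof}

We record a consequence.
\begin{itemize}
\item[$(*)$] Suppose that for every compact $Z\subset O$ and all small $T$, the cells meeting $z^{-1}(Z)$ have plugs supported in $Q_0$, whose uniform norms tend to zero with $T$. Then $z$ is $2^{l+1}\delta$-slow over $O$, with data $(2,Q_0)$.
\end{itemize}

\begin{lemma}\label{L:local}
Let $p:U\to D$ be proper with $h\not\equiv0$, and fix $l$. Suppose that for every $\delta>0$ and every compact $D_1\subset D$ there exist
\begin{itemize}
\item a compact set $Q\subset U$ whose interior contains $E=\{|h|\ge\delta\}\cap p^{-1}(D_1)$;
\item a map $z=(f,v)$ as above, with $v_1=g$, which is $\delta$-slow over some neighborhood of each point of $z(E)$.
\end{itemize}
Then $p$ is flexible.
\end{lemma}

\begin{proof}
Let $D_0\subset\Int D_1$ and $\delta\le1/4$. Cover $z(E)$ by finitely many of these neighborhoods. Take common data $(K,Q_0)$ with $Q_0\supset E$ and $K\ge|X_gv|$, and divide $v$ by $K$. We apply Lemma \ref{L:patch} with the parameter $4\delta$, with $Y=Q\cap p^{-1}(D_0)$, and with $T$ small.

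If a cell meets $E$, the boxes defining $C$ and $C^+$ lie in one of the chosen neighborhoods. Definition \ref{D:slow} then provides an arbitrarily small plug. Any other cell meeting $Y$ lies in $\{|h|<\delta\}$, and the zero function is a plug for it. We obtain an arbitrarily small $b$, supported in $Q_0$, with $|\Delta f|\le2^{l+3}\delta(\tau+T)$ for $b$-orbits in $Y$.

Put $G=g+b$. Let $T_0>0$ be less than the time which $X_g$ needs to travel between $Q_0$ and $\partial Q$. It does not depend on $T$. A segment of a trajectory of $X_G$ in $p^{-1}(D_0)$ with $\tau\le T_0$ either lies in $Q$ or avoids $Q_0$. In the latter case $|\Delta f|\le\delta\tau$. So for segments of any duration,
$$|\Delta f|\le2^{l+3}\delta\big(\tau+T(1+\tau/T_0)\big).$$
Since $\delta$ and $T$ are arbitrarily small, $p$ is flexible.
\end{proof}

\subsection{Proofs of Theorems \ref{T:strong} and \ref{T:rate}.}

We use the following result of Grabowski and Marmo \cite[Theorem 1 and Corollary 1]{GM}. A skew-symmetric bracket with $m\ge3$ arguments is Nambu--Poisson if and only if fixing any $m-2$ arguments gives a Poisson bracket. In that case $\Lambda=\partial_1\wedge\dots\wedge\partial_m$ in suitable coordinates near each point where $\Lambda\ne0$.

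\medskip\noindent\textbf{The estimates for Nambu--Poisson brackets.}
Let $|B(\ff)|$ attain its maximum at $x$. We may assume that $B(\ff)(x)>0$.

For $m=2$, restrict to the symplectic leaf through $x$. The restricted Hamiltonian flows of compactly supported functions are complete. Also $x$ is not critical for the restrictions of $f_1,f_2$. Under these conditions, \cite[Theorem 1.1.4]{B} gives $\sup B(\FF)\ge B(\ff)(x)-C\eps^{2/3}$ on the leaf.

For $m\ge3$, restrict to the $m$-dimensional coordinate slice through $x$. There $B$ is the Jacobian, and $\ff$ is a diffeomorphism near $x$. Let $\Omega$ be the preimage of the cube of half-side $r$ centered at $\ff(x)$. Then $B(\ff)\ge\|B(\ff)\|-Cr^2$ on $\Omega$. By a degree argument, $\FF(\Omega)$ contains the concentric cube of half-side $r-\eps$. Consequently
$$\|B(\FF)\|\ge\frac{(2r-2\eps)^m}{\vol\Omega}\ge(1-\eps/r)^m\big(\|B(\ff)\|-Cr^2\big).$$
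Taking $r=\eps^{1/3}$ gives the upper bound of Theorem \ref{T:rate}. In particular, Nambu--Poisson brackets are strongly rigid.

For the lower bound, choose coordinates centered at $x$ in which $B(\cdot,f_2,\dots,f_m)=\partial_1$. By non-degeneracy, $B(\ff)\le\|B(\ff)\|-c|x|^2$ near the origin. Take $\varphi\in C_c^\infty(\R^d)$ equal to $x_1$ for $|x|\le1$, and put $F_1=f_1-s\eps\varphi(x/\eps^{1/3})$. This subtracts $s\eps^{2/3}(\partial_1\varphi)(x/\eps^{1/3})$ from the bracket. For a small fixed $s$, the result is at most $\|B(\ff)\|-s\eps^{2/3}$, both for $|x|\le\eps^{1/3}$ and for $|x|\ge\eps^{1/3}$. Do this at each of the finitely many maximum points.

\medskip
Theorem \ref{T:rate} will thus follow from Theorem \ref{T:strong}. By the result of \cite{GM}, it remains to show that a bivector field with $J\not\equiv0$ is not strongly rigid. Note that $\pi\ne0$ wherever $J\ne0$. So one of the next two propositions applies.

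\begin{prop}
If at some point $J\ne0$ and $\pi$ has rank at least $4$, then $\pi$ is not strongly rigid.
\end{prop}

\begin{proof}
The idea is to find two first integrals whose bracket has a strict maximum along a trajectory, and then to flatten this maximum.

Near the given point choose $1$-forms $\xi_1,\xi_2$ with $\pi(\xi_1,\xi_2)=1$ and $\ell:=J(\xi_1,\xi_2,\cdot)\ne0$. Let $\mathcal E$ be the bundle of covectors which are $\pi$-orthogonal to $\xi_1,\xi_2$. Then $\ell\ne0$ on $\mathcal E$. The kernel of $\zeta\mapsto X_\zeta$ has codimension at least two in $\mathcal E$. Hence $\mathcal E$ has local sections $\zeta_0,\zeta_1$ with $\ell(\zeta_0)=0$, $X_{\zeta_0}\ne0$ and $\ell(\zeta_1)=1$.

Let $\gamma(t)$, $|t|\le a$, be a short embedded solution of $\gamma'=X_{\zeta_0-t\zeta_1}$. Choose functions $f_0,g_0,u_0$ vanishing on $\gamma$, whose differentials along $\gamma$ are $e^{-t^2/2}\xi_1$, $\xi_2$ and $\zeta_0-t\zeta_1$. Along $\gamma$ we have $\{f_0,g_0\}=e^{-t^2/2}$ and $J(df_0,dg_0,du_0)=-te^{-t^2/2}$. So Lemma \ref{L:jet} applies with $\kappa=0$.

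For the resulting $u$, take coordinates $(t,y)$ with $X_u=\partial_t$ and $\gamma=\{y=0\}$, such that $y_1=f_0$ and $y_2=g_0$ on $\{t=0\}$. Then $y_1-f_0$ and $y_2-g_0$ vanish to second order on $\gamma$. Hence $\{y_1,y_2\}=e^{-t^2/2}$ on $\gamma$.

Fix $A_0\in C_c^\infty(-a/2,a/2)$ with $(A_0A_0')(0)<0$. After scaling it down, we have
$$|A_0A_0'|\le\tfrac14,\qquad e^{-t^2/2}+A_0A_0'\le1-c$$
for some $0<c\le1/4$. Fix also $\varphi\in C_c^\infty(\R^2,\R^2)$ with $\max\Jac\varphi=1$ and $\Jac\varphi\ge-1/2$. Put
$$(f,g)=\rho\,\chi_0(t)\,\chi_1(y_3,\dots,y_{d-1})\,\varphi(y_1/\rho,y_2/\rho).$$
Here $\chi_0,\chi_1$ are cut-off functions with values in $[0,1]$, with $\chi_0=1$ for $|t|\le a/2$ and $\chi_1(0)=1$. Then $h=\chi_0^2\chi_1^2\Jac\varphi\cdot\{y_1,y_2\}+O(\rho)$. Choosing first $\supp\chi_1$ and then $\rho$ small, we get
$$|h-je^{-t^2/2}|\le c/4,\qquad \|h\|\ge1-c/4,$$
where $j=\chi_0^2\chi_1^2\Jac\varphi$ takes values in $[-1/2,1]$.

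Apply (\ref{e:osc}) with $\sigma=1$ and $A=\psi(y)A_0(t)$. Here $0\le\psi\le1$ is a cut-off function equal to $1$ on the supports of $f,g$. Since $X_uf=X_ug=0$ on $\supp A$, the new bracket is $h+\psi^2A_0A_0'+O(k^{-1/2})$. Its norm is at most $1-3c/4+O(k^{-1/2})$, while $\Phi\to0$ uniformly.
\end{proof}

\begin{prop}\label{P:two}
If on some open set $J\ne0$ and $\pi$ has rank $2$, then $\pi$ is not weakly rigid.
\end{prop}

\begin{proof}
Take any non-commuting $f,g$ supported in a chart inside this set. The map $p$ is proper over $\R^2\setminus\{0\}$. We apply Lemma \ref{L:local} with $z=(f,g,x_1,\dots,x_d)$, where $x_i$ are the coordinates of the chart. It suffices to prove that $z$ is $\delta$-slow, for every $\delta$, near each point where $h\ne0$. We work near such a point and assume $h>0$; the other sign is symmetric.

The fields $X_f,X_g$ span the image of $\pi$, and $J$ is a non-zero multiple of $X_f\wedge X_g\wedge[X_f,X_g]$. So there is $u_0$ with $J(df,dg,du_0)\ne0$. Write $X_{u_0}=a_1X_f+a_2X_g$. The Hamiltonian field of
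$$u_0-a_1(f-w_1)-a_2(g-w_2)$$
vanishes on $p^{-1}(w)$. Apply Lemma \ref{L:jet} to this function, with $\kappa=-J(df,dg,du_0)/(2h)$. We get a smooth family $u_w$ with $X_{u_w}=O(|p-w|)$.

Let $\Phi^w$ be the oscillation defined by $u_w$, with $\sigma=\operatorname{sign}\kappa$ and $A^2=2h/|\kappa|$. Put $r=8(1+\|A\|)k^{-1/2}$ and
$$(f',g')=p-\sum_{w\in r\Z^2}\chi\big((p-w)/r\big)\Phi^w.$$
Here $0\le\chi\le1$ equals $1$ on $\{|\cdot|\le1/4\}$ and is supported in $\{|\cdot|<1/3\}$. The field $X_{g'}$ is bounded uniformly in $k$, since $\sqrt k\,X_{u_w}$ is bounded on the support of the corresponding term.

Where $f'=w_1$ and $|g'-w_2|\le sk^{-1/2}$, formula (\ref{e:spiral}) gives $\{f',g'\}=-h+O(s+k^{-1/2})$. This is negative for a small fixed $s$ and all large $k$. Where $f'=w_1+r/2$, the pair is unchanged. Lemma \ref{L:wall} now gives $G=S(g')$ with $|G-g|\le2r$, such that $|\Delta f|\le2r$ along the trajectories of $X_G$. Moreover, $S'$, and hence $X_G$, is bounded uniformly in $k$.

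Given $Z$ and $O'$, let $b$ be $G-g$ multiplied by a suitable cut-off function of $z$. For large $k$, the cut-off increases the bound on the vector field by at most $1$. Thus $b$ satisfies Definition \ref{D:slow}.
\end{proof}

This completes the proofs of Theorems \ref{T:strong} and \ref{T:rate}.\qed

\subsection{Proof of Theorem \ref{T:weak}.}\label{S:weak}

Suppose first that $B=H\{\,\cdot\,,\cdot\,\}_{\omega_0}$ and $B(f,g)\not\equiv0$. Choose $\Psi\in C_c^\infty(\R^2\setminus\{0\},\R^2)$ so that $\Psi\circ p$ is a non-commuting pair. For $(F,G)$ close to $(f,g)$, the pair $\Psi(F,G)$ is supported in a fixed compact set. Its $\omega_0$-bracket is therefore bounded by $C\|B(F,G)\|$. By lower semi-continuity \cite{EP1}, $\|B(F,G)\|$ stays away from zero.

Conversely, let $B$ be non-degenerate and weakly rigid. It is then skew-symmetric and $d=2n$. Define a $2$-form $\omega$ by $\iota_{X_f}\omega=df$. The formula for the exterior derivative gives
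\begin{equation}\label{e:dw}
J(df,dg,du)=-d\omega(X_f,X_g,X_u).
\end{equation}
If $d=2$, there is nothing to prove. Suppose that $d\omega$ vanishes on all isotropic $3$-planes, which is automatic for $d=4$. By the Lefschetz decomposition, $d\omega=\vartheta\wedge\omega$ for a $1$-form $\vartheta$, and $\vartheta$ is closed if $d\ge6$. If $\vartheta=d\varphi$, then $e^{-\varphi}\omega$ is symplectic, as required. Propositions \ref{P:conf} and \ref{P:cross} below exclude all the remaining cases.

\begin{prop}\label{P:conf}
If $d\ge4$ and $d\omega=\vartheta\wedge\omega$ with $\vartheta$ not exact, then $\pi$ is not weakly rigid.
\end{prop}

\begin{proof}
We will find a proper map $p:U\to D$ with $h>0$, whose fibres can be reversed in the following sense. For every small open square $\square$ centered at $w\in D$, there is a map $p'=(f',g')$ such that
\begin{itemize}
\item $p'=p$ outside a compact subset of $p^{-1}(\square)$, and $p'$ maps $p^{-1}(\square)$ to $\square$;
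\item $\{f',g'\}<0$ on $p'^{-1}(w)$.
\end{itemize}
Such a map $p$ is flexible. Indeed, reverse the fibres over all the points of $r\Z^2$ near $D_0$, using squares of half-side $r/3$. By compactness, Lemma \ref{L:wall} then applies with some $s>0$.

Fix an embedded loop $\gamma:\R/\Z\to M$ with $c=\int_\gamma\vartheta\ne0$.

\smallskip\noindent\emph{The case $d=4$.}
By (\ref{e:dw}), $J(df,dg,du)=-\vartheta(X_u)h$ at the points where $X_uf=X_ug=0$. So the function $\kappa$ of Lemma \ref{L:jet} is given by
\begin{equation}\label{e:kappa}
2\kappa=X_{u_0}\log|h|+\vartheta(X_{u_0}).
\end{equation}
Choose functions $x_1,x_2,x_3$ vanishing on $\gamma$, with $X_{x_3}=\gamma'$ and $\{x_1,x_2\}>0$ along $\gamma$. Multiply $x_1$ by a positive function so that (\ref{e:kappa}), for the pair $x_1,x_2$ and $u_0=x_3$, gives $2\kappa\equiv c$. Correct $x_3$ by Lemma \ref{L:jet}.

For $f=x_1^2+x_2^2$ and $g=x_3$ we then have $h=cf+O(|x|^3)$. So $h\ne0$ near the torus $\{f=r^2,\ g=0\}$, if $r$ is small. Changing the sign of $g$ if necessary, we obtain a proper map $p$ with $h>0$ onto a small disc. Each fibre is a torus, foliated by the level circles of $\arg(x_1+ix_2)$. The integral of $\vartheta$ over each circle is close to $c$.

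Fix a fibre $p^{-1}(w)$. Add to $\arg(x_1+ix_2)$ a combination of $f-w_1$ and $g-w_2$, so that its Hamiltonian field becomes tangent to the fibre. Then apply Lemma \ref{L:jet} to obtain a circle valued function $u$. The trajectories of $X_u$ in the fibre are the circles above. By (\ref{e:kappa}), the time integral of $\kappa$ over each of them is non-zero. Hence the equation
$$X_uW=2\kappa W-4h$$
has a unique solution on the fibre, and it is smooth. At a zero of $W$ we would have $X_uW<0$, which is impossible for a periodic function. Thus $W=\sigma A^2$ with $A>0$ and a constant sign $\sigma$.

Extend $A$ to a neighborhood of the fibre. Put $p'=p-\chi(p)\Phi$, where $\chi\in C_c^\infty(\square)$ equals $1$ near $w$, and $k$ is a large integer. By (\ref{e:spiral}), $\{f',g'\}=-h+o(1)$ on $p'^{-1}(w)$.

\smallskip\noindent\emph{The case $d\ge6$.}
Now $\vartheta$ is closed, and we may assume $c>0$. On the infinite cyclic cover of a tubular neighborhood of $\gamma$, a positive multiple of $\omega$ is symplectic. A generating deck transformation multiplies this form by $e^c$. The same holds for the form $d(e^s\alpha_0)$ on $\R\times\R^{d-1}$ and the shift $s\mapsto s+c$, where $\alpha_0$ is the standard contact form.

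Identify the two models equivariantly, so that the forms agree along the axis. Use the radial primitive of their difference in Moser's argument. The resulting vector field is invariant under the shift and vanishes on the axis. Hence, near $\gamma$, the form $\omega$ is a positive multiple of $ds\wedge\alpha_0+d\alpha_0$ on the product of a circle and a ball.

This ball contains a contact sphere $Y=S^{d-3}$ with a neighborhood $Y\times D$, in which all the spheres $Y\times\{w\}$ are contact. Let $p$ be the projection $S^1\times Y\times D\to D$. For any submanifold $Y'$ of codimension two in the ball, the restriction of $\omega^{n-1}$ to $S^1\times Y'$ is a positive multiple of $ds\wedge\alpha_0\wedge(d\alpha_0)^{n-2}$. Also, $df\wedge dg\wedge\omega^{n-1}$ is a non-zero constant multiple of $h\omega^n$. So $h\ne0$, and we may assume $h>0$.

To reverse a fibre, it suffices to isotope $Y\times\{w\}$, inside $Y\times\square$, to a contact submanifold whose contact orientation is the opposite one. We then extend the isotopy with compact support, and compose $p$ with the inverse of its final map.

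We use two theorems. Every almost contact structure on a closed manifold is homotopic to a contact structure \cite[Theorem 1.1]{BEM}. Every formal isocontact embedding of codimension two, into a contact manifold of dimension at least five, is homotopic through such embeddings to a genuine one \cite[Theorem 2]{CPP}.

Let $\alpha_Y$ be the restriction of $\alpha_0$ to $Y\times\{w\}$, let $R$ be its Reeb field, and let $e$ be a nowhere tangent normal field. Deform the differential of the inclusion by keeping it fixed on $\ker\alpha_Y$ and sending $R$ to $R\cos t+e\sin t$, for $0\le t\le\pi$. The final monomorphism is isocontact for the almost contact structure $(-\alpha_Y,d\alpha_Y)$, which induces the opposite orientation.

By the first theorem, this structure is homotopic to a contact structure on $Y$. Cover that homotopy by bundle automorphisms of $TY$. The inclusion becomes a formal isocontact embedding of the new contact structure, respecting coorientations. The second theorem gives the required isotopy.
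\end{proof}

\begin{prop}\label{P:cross}
If $d\omega$ does not vanish on some isotropic $3$-plane, then $\pi$ is not weakly rigid.
\end{prop}

Let us describe the idea. The oscillation (\ref{e:osc}) moves the bracket along Hamiltonian trajectories in the fibres of $p$. Under our assumption these trajectories can pass from $\{h>0\}$ to $\{h<0\}$, so the two signs can cancel. We fill most of each fibre by arcs along which the cancellation is exact. Each arc is a Hamiltonian trajectory, but the neighboring arcs are not trajectories of the same function. To first order, the discrepancy is a path of matrices of determinant one. We factor it into shears, and absorb each shear by using Lemma \ref{L:patch} on a new scale.

\begin{proof}
We have $d\ge6$. Define a $1$-form $\theta$ by $d(\omega^{n-1})=\theta\wedge\omega^{n-1}$. Cartan's formula gives
\begin{equation}\label{e:div}
\mathcal L_{X_u}\omega^n=\theta(X_u)\,\omega^n .
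\end{equation}
Consider the open set where the assumption holds. Either $d\theta\ne0$ at some point $x_*$ of this set, or $\theta$ is closed there. In the second case, take any $x_*$ in the set, and multiply $\omega$ by a positive function so that $\theta=0$ in a ball around $x_*$. This is harmless by the last statement of Lemma \ref{L:aver}. We call these the \emph{twisted} and the \emph{closed} cases.

\medskip\noindent\emph{Step 1. A family of spheres.}
At $x_*$ there are covectors $\xi_1,\xi_2$ with $\pi(\xi_1,\xi_2)=0$, and a hyperplane $\Pi$ in $\ker\xi_1\cap\ker\xi_2$ transverse to $X_{\xi_2}$, such that $d\omega(X_{\xi_1},X_{\xi_2},\cdot)\ne0$ on $\Pi$.

Every subspace close to $\Pi$ also arises in this way. Indeed, $\pi$ is non-zero on the three-dimensional annihilator of $\Pi$, and the isotropic planes there are exactly those containing its kernel. In the twisted case we may therefore also assume that $d\theta|_\Pi\ne0$.

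Choose coordinates centered at $x_*$ such that, at $x_*$,
$$\partial_1=X_{\xi_2},\quad dx_2=\xi_1,\quad dx_d=\xi_2,\quad \Pi=\langle\partial_3,\dots,\partial_{d-1}\rangle.$$
Put $f=x_1^2+\dots+x_{d-1}^2$ and $g=x_d$. Then $h=2x_1+O(|x|^2)$. Take a small $r$ and a small disc $D$ around $(r^2,0)$, and let $U$ be the preimage of $D$ in the chart. Each fibre of $p:U\to D$ is a sphere. On it $h$ vanishes transversally along a sphere $\Gamma$, which divides the fibre into two hemispheres.

Put
$$\alpha=dh+d\omega(X_f,X_g,\cdot).$$
Near the point $(0,r,0,\dots,0)$, the space $T\Gamma$ is close to $\Pi$ and $df/(2r)$ is close to $\xi_1$. So on an open part $\Gamma_*$ of $\Gamma$ we have $\alpha|_{T\Gamma}\ne0$. In the twisted case we also have $d\theta|_{T\Gamma}\ne0$ there. In particular, along $\Gamma_*$ there is a vector field in $\ker\alpha$ which is tangent to the fibre and transverse to $\Gamma$.

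\medskip\noindent\emph{Step 2. A box of arcs.}
Fix $\delta>0$ and a closed disc $D_2\subset D$. We construct a set $Q\subset U$ with coordinates $(t,y)\in[0,1]\times D_2\times D^{d-3}$, where $(y_1,y_2)=p$. Denote by $y''$ the last $d-3$ coordinates, and write
$$\omega^n=\nu\,dt\wedge dy_1\wedge\dots\wedge dy_{d-1}\quad(\nu>0),\qquad\Theta=\int_0^t\theta(\partial_t)\,dt.$$
The following properties will hold.
\begin{itemize}
\item[(i)] The interior of $Q$ contains $\{|h|\ge\delta\}\cap p^{-1}(\Int D_2)$.
\item[(ii)] $h>0$ for $0<t<\frac12$, and $h<0$ for $\frac12<t<1$. At $t=0,\frac12,1$ we have $h=0$, $\partial_th\ne0$ and $\alpha(\partial_t)=0$.
\item[(iii)] $\int_0^1e^{-\Theta}\nu h\,dt=0$ for every $y$.
\end{itemize}
We work in one fibre; all the choices can be made smoothly over $D_2$.

Take three disjoint small discs in $\Gamma_*$. Join the first to the second by a tube in $\{h>0\}$, and the second to the third by a tube in $\{h<0\}$. Let the tubes meet $\Gamma$ along the field from Step 1. This gives (ii). A diffeomorphism with compact support in an open hemisphere can make the tube contain any given compact subset of that hemisphere. This gives (i).

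The restriction of $\omega^{n-1}$ to the fibre is a constant multiple of $\nu h\,dt\wedge dy''$. In the closed case, Stokes' theorem shows that the two hemispheres have equal mass for the density $|\omega^{n-1}|$. In this case we also arrange that the two tubes have equal mass.

To do so, first enlarge the positive tube until it is the heavier one. Inside the negative tube fix a closed ball containing $\{h\le-\delta\}$. In the complement of this ball in the open hemisphere, change the density with compact support. Keep it positive, keep its total mass, and give the tube the desired mass. Moser's theorem realizes this change by a compactly supported diffeomorphism, which we apply to the tube. Thus in the closed case
\begin{equation}\label{e:flux}
\int\nu h\,dt\,dy''=0.
\end{equation}

Let $a_+$ and $a_-$ solve $\partial_ta-\theta(\partial_t)a=\nu h$, with $a_+=0$ at $t=0$ and $a_-=0$ at $t=1$. Then $a_+>0$ for $0<t\le\frac12$. Also $a_->0$ for $t_0\le t<1$, where $t_0<\frac12$ is close to $\frac12$. Let $\chi(t)$ increase from $0$ to $1$ strictly inside $(t_0,\frac12)$, and put $a=(1-\chi)a_++\chi a_-$.

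On each slice $\{t=\mathrm{const}\}$ we look for a vector field $\Xi$, tangent to the boundary of the slice, with
$$\dv\Xi-\theta(\Xi)=\chi'(a_+-a_-).$$
Take $\Xi=\nabla\varphi+\varphi\theta^\sharp$, using the Euclidean metric in $y''$. This gives a self-adjoint elliptic boundary value problem. Its kernel consists of the solutions of $d\varphi+\varphi\theta=0$ on the slice.

In the twisted case the kernel is zero, since $\theta$ is not closed on the slices near $t=\frac12$. In the closed case it consists of the constants. The right-hand side then has zero integral by (\ref{e:flux}), because $a_+-a_-=\int_0^1\nu h\,dt$. So $\Xi$ exists, depends smoothly on the parameters, and vanishes where $\chi'=0$.

The form $\beta=\iota_{a\partial_t+\Xi}(dt\wedge dy'')$ satisfies
$$d\beta-\theta\wedge\beta=\nu h\,dt\wedge dy'',$$
and it vanishes at $t=0,1$. Replace $y''$ by coordinates which are constant along $\partial_t+\Xi/a$. This preserves (i) and (ii). In the new coordinates $\beta=\tilde a\,dy''$. The equation becomes $\partial_t(e^{-\Theta}\tilde a)=e^{-\Theta}\nu h$, with the new $\nu$ and $\Theta$. Integrating it gives (iii).

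\smallskip
By Lemmas \ref{L:local} and \ref{L:aver}, it remains to prove that $y$ is $\delta$-slow over a neighborhood of each interior value, for every $\delta>0$. Subtracting constants, we assume that this value is $0$. Denote by $\gamma$ the arc $\{y=0\}$.

\medskip\noindent\emph{Step 3. A Hamiltonian for one arc.}
Along $\gamma$, define positive functions $\lambda(t)$ and $\mu(t)$ by
$$\lambda'/\lambda=-\alpha(\partial_t)/h,\qquad\lambda(0)=1,\qquad\mu=\lambda e^\Theta/\nu.$$
They are smooth by (ii). Let $u_0$ vanish on $\gamma$ and satisfy $X_{u_0}=\mu\partial_t$ there. By (\ref{e:dw}) and the choice of $\lambda$, the pair $(\lambda f,g)$ satisfies the equation of Lemma \ref{L:jet} with $\kappa=0$.

The vectors $X_f,X_g,\partial_t$ are linearly independent along $\gamma$. This is clear where $h\ne0$. Where $h=0$, it follows from $d\omega(X_f,X_g,\partial_t)=-\partial_th\ne0$. So we obtain a function $u$ such that $X_u(\lambda f)$ and $X_ug$ vanish to second order on $\gamma$.

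For $j\ge3$, extend $y_j$ from $\{t=0\}$ to a first integral of $X_u$. Write its differential along $\gamma$ as $(L(t)\,dy)_j$, where the first two rows of the matrix $L(t)$ are those of the identity. Then $X_u(Ly)_j$ vanishes to second order on $\gamma$ for all $j\ge2$.

By (\ref{e:div}), the linearized flow along $\gamma$ preserves
$$e^{-\Theta}\iota_{X_u}\omega^n=\lambda\,dy_1\wedge\dots\wedge dy_{d-1}.$$
It also preserves the product of $d(\lambda f)$ and the covectors $(L\,dy)_j$, $j\ge2$, which is $\det L$ times this form. Since $L(0)$ is the identity, $\det L\equiv1$.

We can therefore write $L=E_N\cdots E_1$, where each $E_i(t)$ adds a smooth multiple $a_i(t)$ of one coordinate to a different coordinate of index at least $3$. For a path close to the identity this is Gaussian elimination. The general case follows by factoring $L(t)$ into the matrices $L(it/N')L((i-1)t/N')^{-1}$, with $N'$ large. Put $L_i=E_i\cdots E_1$, and let $L_0$ be the identity.

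Finally, let $W(t)=\int_0^t\lambda h/\mu\,dt$. By (ii) and (iii), $W$ is positive on $(0,1)$ and has double zeros at both ends. Cut off $\sqrt{2W}$ near the ends. We obtain functions $A\in C_c^\infty(0,1)$ for which
\begin{equation}\label{e:A}
\max_\gamma|\lambda h-AX_uA|\ \text{ is arbitrarily small.}
\end{equation}

\medskip\noindent\emph{Step 4. Descending through the scales.}
An \emph{$(i,\eta)$-chart} is a map
$$z=L_i(t)y-c(t),\qquad c_1=c_2=0,\qquad\|c\|_{C^3}<\eta.$$
Note that $z_1=f$ and $z_2=g$. We prove the following by descending induction on $i$.

\smallskip\noindent\emph{Claim.} For every $\delta>0$ there are $\eta,K,Q_0$ such that every $(i,\eta)$-chart is $\delta$-slow over $\{|z|<\eta\}$, with data $(K,Q_0)$.

\smallskip
The case $i=0$, $c=0$ is what we need. By $(*)$, it suffices at each stage to construct plugs for an arbitrary parameter $\delta\le1$ and all small $T$. The scaling of $v$ and the set $Q_0$ must not depend on the chart or on $T$. We denote by $q$ the value of $z$ at the center of a cell. We may assume $|q|<2\eta$.

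\smallskip\noindent\emph{The case $i=N$.}
Take $v=(z_2,\dots,z_{d-1})/K$, with $K$ so large that $|X_gv|\le1/2$ on $Q$ for all charts with $\eta\le1$. Put $\lambda_0=\min\lambda$, and choose $A$ so that the maximum in (\ref{e:A}) is less than $\delta\lambda_0/8$. The implied constants below may depend on $\delta,K,A$, but not on $\eta$, $T$ or the parameter $s$.

The curve $\gamma_q=\{z=q\}$ is the graph of a function $y_q(t)$, which tends to zero in $C^3$ as $\eta\to0$. Put
$$u_q=u-u(t,y_q(t))+\ell(t)\cdot(y-y_q(t)),$$
where $\ell(t)$ is determined by the condition $X_{u_q}=\mu\gamma_q'$ along $\gamma_q$. Then $u_q\to u$ in $C^2$ as $\eta\to0$.

Let $\tilde f=\lambda(t)(f-q_1)$. The functions $X_{u_q}\tilde f$ and $X_{u_q}z_j$, $j\ge2$, vanish on $\gamma_q$. By Step 3, their differentials on $C^+$ tend to zero as $\eta,T\to0$. The set $C^+$ lies within distance $O(\rho)$ of $\gamma_q$. So all these functions are bounded on $C^+$ by $\eta'\rho$, where $\eta'\to0$ as $\eta,T\to0$.

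Choose $\chi$ supported in $C^+$, equal to $1$ near $C$, with $|d\chi|=O(1/\rho)$. For a small $s$, define $k$ by $k^{-1/2}=s\rho$, and put
$$b=-k^{-1/2}\chi A\sin(ku_q).$$
Then $X_bv=O(s+\eta'/s)$. This gives (P1) when $s$ and $\eta'/s$ are small.

Put $F=\tilde f+k^{-1/2}A\cos(ku_q)$. On $C$, formula (\ref{e:osc}) gives
$$\{F,g+b\}=\lambda h-AX_{u_q}A+O(\rho+\eta'/s).$$
Choose first $s$, and then $\eta$ and $T$, small. Then $|\{F,g+b\}|\le\delta\lambda_0/4$ on $C$. On the other hand, an orbit joining the two faces of $C$ has
$$|\Delta F|\ge\lambda_0\rho/2-2s\rho\|A\|>\delta\lambda_0T/4.$$
This proves (P2). The plug has norm $O(T)$. It is supported in a fixed compact subset of $\Int Q$, since $t\in\supp A$ and $y$ is small on its support.

\smallskip\noindent\emph{The passage from $i$ to $i-1$.}
Suppose that $E_i$ adds $a(t)$ times the coordinate $j$ to the coordinate $j'$. Let $\eta,K,Q_0$ be given by the Claim for $i$ and $\delta/4$. Let $z$ be an $(i-1,\eta_1)$-chart, where $\eta_1$ is small compared with $\eta$. Increasing $K$, assume that $K\ge1$ and $K\ge|X_gz|$ for all such charts.

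Form $v$ by dividing $z_{j'}$ by
$$K_*=K\big(1+100K_0\|a\|/\delta\big),$$
and dividing the other components of $(z_2,\dots,z_{d-1})$ by $K$. For a cell with center $q$, consider
$$z'=z+a(t)(z_j-q_j)e_{j'},$$
where $e_{j'}$ is the standard basis vector. This is an $(i,\eta)$-chart, and it differs from $z$ only in the component $j'$. Wherever $z_j$ satisfies the inequality defining $C^+$, we have
$$|z'-z|\le e:=8\|a\|KT.$$

Let $Z$ be the box of $z$-values defining $C$, enlarged by $e$ in the direction $j'$. Let $O'$ be a slightly larger open box. Both lie in $\{|z'|<\eta\}$ for small $T$. Since $2e<K_*T/2$, we have
$$C\subset z'^{-1}(Z),\qquad z'^{-1}(O')\subset C^+.$$

Take $b$ from Definition \ref{D:slow} for $z',Z,O'$, with $\eps$ very small compared with $\tau_0$. For a $b$-orbit with both ends in $C^+$ we have
$$|\Delta z_{j'}|\le K\tau+\eps+2e,$$
and the other components of $(z_2,\dots,z_{d-1})$ change by at most $K\tau+\eps$. Since $2e/K_*<\tau_0/2$, this gives (P1). A $b$-orbit in $C$ with $\tau\le T$ has $|\Delta f|\le\delta T/4+\eps<\rho/2$, which gives (P2). The constant $K_*$ does not depend on $T$ or on the chart. This proves the Claim and the proposition.
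\end{proof}

The proof of Theorem \ref{T:weak} is complete.\qed

\section{Degenerate Brackets}\label{S:deg}

Theorem \ref{T:strong} needs no assumption on the rank. The situation for Theorem \ref{T:weak} is different.

\begin{exmp}
Let $(M,\omega_0)$ be a closed connected symplectic manifold of dimension at least four. Let $H\ge0$ be a smooth function vanishing at exactly one point $o$, and put $B=H\{\,\cdot\,,\cdot\,\}_{\omega_0}$.

This bracket is weakly rigid. Indeed, repeat the argument at the beginning of Section \ref{S:weak}, with $\Psi$ supported away from $p(o)$. The pairs $\Psi(F,G)$ then vanish in a fixed neighborhood of $o$, outside which $H$ is bounded below.

Suppose that $H_1B$ is a Poisson bracket for a nowhere vanishing function $H_1$. Then $\omega_0/(H_1H)$ is closed on $M\setminus\{o\}$. Since the dimension is at least four, $H_1H$ is a non-zero constant there. This contradicts $H(o)=0$.
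\end{exmp}

Thus Question 1.3.5(a) of \cite{B} has a negative answer if degenerate brackets are allowed. Proposition \ref{P:two} still restricts them: a weakly rigid bivector field satisfies the Jacobi identity on every open set where its rank is two. We do not classify the weakly rigid brackets which are degenerate or have more than two arguments, and we do not treat operators of higher order.

\small
\begin{thebibliography}{XXX}

\bibitem[B]{B} L.~Buhovsky, The $2/3$-convergence rate for the Poisson bracket, Geom. Funct. Anal. 19 (2010), 1620--1649; arXiv:0802.3792.

\bibitem[BEM]{BEM} M.S.~Borman, Y.~Eliashberg, E.~Murphy, Existence and classification of overtwisted contact structures in all dimensions, Acta Math. 215 (2015), 281--361.

\bibitem[BEP]{BEP} L.~Buhovsky, M.~Entov, L.~Polterovich, Poisson brackets and symplectic invariants, Selecta Math. 18 (2012), 89--157.

\bibitem[CPP]{CPP} R.~Casals, D.M.~Pancholi, F.~Presas, The Legendrian Whitney trick, Geom. Topol. 25 (2021), 3229--3256; numbering as in arXiv:1908.04828.

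\bibitem[CV]{CV} F.~Cardin, C.~Viterbo, Commuting Hamiltonians and Hamilton--Jacobi multi-time equations, Duke Math. J. 144 (2008), 235--284.

\bibitem[EP1]{EP1} M.~Entov, L.~Polterovich, $C^0$-rigidity of Poisson brackets, Contemp. Math. 512 (2010), 25--32; arXiv:0712.2913.

\bibitem[EP2]{EP2} M.~Entov, L.~Polterovich, $C^0$-rigidity of the double Poisson bracket, Int. Math. Res. Not. (2009); arXiv:0807.4275.

\bibitem[GM]{GM} J.~Grabowski, G.~Marmo, Remarks on Nambu--Poisson and Nambu--Jacobi brackets, J. Phys. A 32 (1999), 4239--4247; arXiv:math/9902128.

\bibitem[HH]{HH} K.~Honda, Y.~Huang, Convex hypersurface theory in contact topology, arXiv:1907.06025.

\bibitem[SZ]{SZ} K.~Samvelyan, F.~Zapolsky, Rigidity of the $L^p$-norm of the Poisson bracket on surfaces, arXiv:1609.08891.

\bibitem[Z]{Z} F.~Zapolsky, Quasi-states and the Poisson bracket on surfaces, J. Mod. Dyn. 1 (2007), 465--475.

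\end{thebibliography}
\end{document}
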